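\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\cDd}{\overline{\mathcal{D}}}
\newcommand{\pDd}{\partial\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\indiq}{\mathbf{1}}
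\newcommand{\osc}{\operatorname{osc}}

\title{\bf Pathwise uniqueness for reflected stable processes and fractional diffusion in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isotropic $\alpha$-stable process reflected in a bounded convex domain $\Dd\subset\R^d$ by stopping each jump where it crosses the boundary. B\'ethencourt and Fournier built this process from its excursions when $\Dd$ is $C^3$ and strongly convex. They left open the uniqueness, even in law, for the stochastic differential equation that should describe it. We prove that this equation has a pathwise unique strong solution, for all $\alpha\in(0,2)$, in every bounded convex domain, from every starting point outside a subset of $\pDd$ of zero Newtonian capacity. Uniqueness in law holds from all points. The proof combines a Lipschitz estimate for a modified distance with a factorization of the generator as the Neumann Laplacian followed by a Riesz potential. This factorization also shows that the limiting P.D.E. is well-posed and that the invariant law is the Riesz equilibrium measure of the domain. Finally, we derive the process from the kinetic scattering equation, again with no regularity assumption on the convex domain.\\[5pt]
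\textit{Keywords:} Reflected stable processes, Pathwise uniqueness, Convex domains, Riesz potentials, Kinetic scattering equation.\\[5pt]
\textit{MSC2020:} 60H10, 60G52, 60J50, 31B15, 35R11.
\end{abstract}

\section{Introduction}

Let $Z$ be an isotropic $\alpha$-stable process in $\R^d$, $d\geq2$, and let $\Dd$ be a bounded convex domain. The reflected process $X$ tries to perform the jumps of $Z$, and a jump that would leave $\Dd$ is interrupted where the corresponding segment meets $\pDd$. Our main result is that, when $X_0\in\Dd$, this rule determines $X$ as a function of $Z$. The domain may have corners, edges and flat faces.

\subsection{Kinetic equations in a domain}

When the equilibrium of a linear Boltzmann equation has a heavy tail, the macroscopic limit is a fractional heat equation, see Mellet, Mischler and Mouhot~\cite{MMM}. In a domain, the limit depends on the action of the wall. For diffusive boundary conditions, Cesbron, Mellet and Puel treated the half-space, along subsequences~\cite{CMP1}, and the interval~\cite{CMP2}. B\'ethencourt and Fournier~\cite{BF} treated $C^3$ strongly convex domains. They showed that, when the velocities emitted by the wall have a moment of order $\alpha/2$, the limit is a process $R^*$ which does not depend on their law. Heavier tails lead to other processes, which leave the boundary by a jump.

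The construction of~\cite{BF} glues excursions along a boundary process. It relies on geometric inequalities which, as shown there, fail in general convex domains.

\subsection{The stochastic differential equation}

Denote by $T_zx$ the position reached from $x$ when the jump $z$ is attempted. The above rule reads
\begin{equation}\label{sde}
X_t=x+Z_t+\sum_{s\leq t}\big(T_{\Delta Z_s}X_{s-}-X_{s-}-\Delta Z_s\big).
\end{equation}
It is conjectured in~\cite[Subsection 1.4]{BF} that $R^*$ solves this equation. Uniqueness is left open there, even in law and even for $\alpha<1$, except in the half-space. The obstacle is that the natural $L^1$ Lipschitz estimate on the coefficients is false, already for a flat boundary. The authors suggest that another distance might do better. We exhibit such a distance, and deduce that~\eqref{sde} is strongly well-posed in every bounded convex domain (Theorem~\ref{main}).

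It is also explained in~\cite[Subsection 1.3]{BF} that $R^*$ is far from being symmetric, so that Dirichlet forms do not seem to apply. We show that its generator is nevertheless a product of two symmetric operators. This gives the invariant law explicitly, together with a self-duality identity (Theorem~\ref{gen}).

\subsection{Other related works}

For the normal reflection in a convex domain, pathwise uniqueness is due to Tanaka~\cite{Ta}, and to Anulova and Liptser~\cite{AL} in the presence of jumps. It comes from the contraction property of the projection. Oblique reflections along a regular vector field were studied by Lions and Sznitman~\cite{LS} and by Dupuis and Ishii~\cite{DI}, who replace the Euclidean distance by one adapted to the boundary. We borrow this general idea. In~\eqref{sde}, however, the direction of reflection is that of the jump: it is random, and can be arbitrarily close to the tangent plane.

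The interruption rule appears in Barles, Chasseigne, Georgelin and Jakobsen~\cite{BCGJ} for the half-space and in Kolokoltsov~\cite{Ko} for convex domains. The expression of the corresponding operator as an integral of $\nabla f$ over $\Dd$ is in~\cite{CMP1}, and our factorization follows from it by an integration by parts. The forward equation~\eqref{pde} that we obtain was proposed as a model, and studied analytically and numerically, by Bailo, Carrillo, Fronzoni and G\'omez-Castro~\cite{BCFG}. In an interval, the stationary law was computed by Denisov, Horsthemke and H\"anggi~\cite{DHH}. Finally, a Gronwall argument with an unbounded weight, controlled by an occupation estimate, is familiar for equations with Sobolev coefficients, see Crippa and De Lellis~\cite{CDL} and Champagnat and Jabin~\cite{CJ}.

\subsection{Main ideas of the proof}

The difference of two solutions changes only when a jump is interrupted. Near a flat boundary, its normal component then decreases, but the lost part is transferred to the tangential component, multiplied by the tangent of the angle of incidence. We therefore give a large weight to the normal component and use
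\[
V(x,y)=\big(|x-y|^q+A|\rho(x)-\rho(y)|^q\big)^{1/q},\qquad q=1+\alpha/2,
\]
where $\rho$ is a regularized distance to the boundary. The condition $q>1\lor\alpha$ takes care of the small jumps, and $q<1+\alpha$ of the grazing ones. We prove that $V$ grows, in mean, at a rate at most $C(W(x)+W(y))$, where $W$ measures how the normal vector oscillates at all scales.

The weight $W$ is unbounded, but it is dominated by the Riesz potential of a curvature measure $m$ of $\pDd$. By the factorization, this potential is, up to a bounded term, minus the generator applied to the Neumann potential of $m$. The latter is finite inside $\Dd$, so that $W$ is integrable along the paths.

\subsection{Last comments}

We do not know whether pathwise uniqueness holds when the process starts exactly at a corner. Our kinetic limit requires that the wall law has a moment of some order $p>\alpha/2$, whereas~\cite{BF} reaches $p=\alpha/2$ in smooth strongly convex domains. We treat neither the heavier wall laws of~\cite{BF} nor non-convex domains.

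\subsection{Plan of the paper}

The results are stated in Section~\ref{smain}. Section~\ref{sprel} contains the factorization and the occupation estimate, and Section~\ref{slip} the Lipschitz estimate. We build the semigroup in Section~\ref{sgen}, study the scattering process in Section~\ref{sscat} and conclude in Section~\ref{sconc}. Two geometric lemmas are proved in Appendix~\ref{ageo}.

\section{Main results}\label{smain}

\subsection{Notation}

In the whole paper, $d\geq2$, $\alpha\in(0,2)$, and $\Dd\subset\R^d$ is non-empty, open, bounded and convex, with diameter $R$. The constants $c,C>0$ may vary from line to line. They depend only on $\alpha$ and $\Dd$, and in Section~\ref{sscat} on the velocity laws. Balls $B(x,r)$ are closed. We write $\dr\omega$ and $\sigma$ for the surface measures on the unit sphere $\Sp$ and on $\pDd$.

\smallskip\noindent{\bf Stable process.} The process $Z$ is the symmetric pure jump L\'evy process with L\'evy measure $\nu(\dr z)=|z|^{-d-\alpha}\dr z$, and $\tilde N$ is its compensated jump measure.

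\smallskip\noindent{\bf Interrupted jumps.} For $x\in\cDd$ and $z=r\omega$, with $r>0$ and $\omega\in\Sp$, we set
\[
\ell(x,\omega)=\max\{s\geq0:x+s\omega\in\cDd\},\qquad T_zx=x+(r\land\ell(x,\omega))\omega .
\]
In the notation of~\cite{BF}, $T_zx=\Lambda(x,x+z)$. The map $(x,z)\mapsto T_zx$ is continuous on $\Dd\times\R^d$.

\smallskip\noindent{\bf Normals.} A \emph{normal} at $w\in\pDd$ is a vector $n\in\Sp$ such that $(w-u)\cdot n\geq0$ for all $u\in\Dd$. It is unique for $\sigma$-a.e. $w$, and then denoted by $n(w)$. We set $h(x)=\mathrm{dist}(x,\pDd)$. For $x\in\Dd$, we choose a nearest boundary point and write it $x+h(x)n_x$, so that $n_x$ is a normal at this point.

For $x\in\cDd$, let $\theta(x,r)\in[0,2]$ be the diameter of the set of all normals at points of $\pDd\cap B(x,r)$, with $\theta(x,r)=0$ if this set is empty. We put
\[
\Theta(x)=\int_0^1\theta(x,r)\frac{\dr r}{r}.
\]
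This quantity is finite on $\Dd$. It is finite on $\cDd$ if $\pDd$ is $C^{1,\gamma}$ for some $\gamma>0$. In general, $\{\Theta=\infty\}$ has zero Newtonian capacity (logarithmic if $d=2$), see after Lemma~\ref{curv}. For a polytope, it is the union of the faces of codimension two.

\subsection{The reflected stable process}

\begin{definition}
A solution to~\eqref{sde} issued from $x\in\cDd$ is a c\`adl\`ag $\cDd$-valued process $X$, adapted to a filtration with respect to which $Z$ is a L\'evy process, such that a.s., for all $t\geq0$, the sum in~\eqref{sde} converges absolutely and~\eqref{sde} holds.
\end{definition}

When $\alpha<1$, the absolute convergence is automatic and~\eqref{sde} is exactly the equation of~\cite{BF}.

\begin{theorem}\label{main}
(a) For every $x\in\cDd$, \eqref{sde} has a weak solution, whose law $\QQ_x$ is unique. This solution spends zero Lebesgue time on $\pDd$.

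(b) If $\Theta(x)<\infty$, in particular if $x\in\Dd$, pathwise uniqueness holds and there is a strong solution.

(c) If $X$ and $Y$ are solutions issued from $x$ and $y$, with the same filtration and the same $Z$, then for all $t>0$ and $\lambda\geq2$,
\[
\PP\Big(\sup_{s\leq t}|X_s-Y_s|>\lambda|x-y|\Big)\leq\frac{C(1+t)(1+\Theta(x)+\Theta(y))}{\log\lambda}.
\]
\end{theorem}

\subsection{The generator and the associated P.D.E.}

Let $\cN$ be the set of functions $f\in H^1(\Dd)$ such that $\Delta f\in C_c^\infty(\Dd)+\R$ and which satisfy the Neumann condition, in the sense that $\int_\Dd\nabla f\cdot\nabla\phi=-\int_\Dd\phi\Delta f$ for all $\phi\in H^1(\Dd)$. We introduce the Riesz kernel of order $2-\alpha$,
\[
k(z)=\frac{|z|^{2-d-\alpha}}{\alpha(d+\alpha-2)}.
\]
Functions on $\Dd$ are extended by zero in convolutions. The equilibrium measure $\mu_\Dd$ is the probability measure on $\cDd$ that minimizes $\iint k(x-y)\mu(\dr x)\mu(\dr y)$. Its potential $k*\mu_\Dd$ is a.e. equal to a positive constant on $\Dd$, see~\cite[Chapter II]{La}. For the unit ball, $\mu_\Dd$ is proportional to $(1-|x|^2)^{\alpha/2-1}\dr x$.

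We consider the equation
\begin{equation}\label{pde}
\partial_t\mu_t=\Delta(k*\mu_t)\ \text{ in }\Dd,\qquad \partial_n(k*\mu_t)=0\ \text{ on }\pDd.
\end{equation}
A weak solution is a measurable family of probability measures on $\cDd$ such that $\mu_t(f)=\mu_0(f)+\int_0^t\int_\Dd(k*\mu_s)\Delta f\,\dr y\,\dr s$ for all $f\in\cN$ and $t\geq0$.

\begin{theorem}\label{gen}
(a) The family $(\QQ_x)_{x\in\cDd}$ is a Feller process. The generator of its semigroup $(P_t)_{t\geq0}$ is the closure of $f\mapsto k*\Delta f$, defined on $\cN$. For any initial law $\mu_0$, $(\mu_0P_t)_{t\geq0}$ is the only weak solution to~\eqref{pde}.

(b) The unique invariant law is $\mu_\Dd$. With $\lambda_0=|\Dd|R^{-d-\alpha}$, it holds that $|P_t(x,E)-\mu_\Dd(E)|\leq e^{-\lambda_0t}$ for all $x\in\cDd$ and all Borel sets $E$.

(c) For all $t>0$ and a.e. $(x,y)\in\Dd^2$, we have $\QQ_x[k(X_t-y)]=\QQ_y[k(X_t-x)]$.
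\end{theorem}

\subsection{The scattering process}

\begin{assumption}\label{as}
The probability densities $\rF$ and $\rG$ on $\R^d$ are radially symmetric. As $r\to\infty$, $\int_{|v|>r}\rF(v)\dr v\sim\frac{|\Sp|}{\alpha\Gamma(1+\alpha)}r^{-\alpha}$, and $\int|v|^p\rG(v)\dr v<\infty$ for some $p>\alpha/2$.
\end{assumption}

The scattering process $(\mathbf X^\e,\mathbf V^\e)$ is that of~\cite[Subsection 2.4]{BF}. The position moves with velocity $\e^{1/\alpha-1}\mathbf V^\e$. At rate $1/\e$, $\mathbf V^\e$ is resampled according to $\rF$. When the position reaches $w\in\pDd$, $\mathbf V^\e$ is resampled according to $2\rG(v)\indiq_{\{v\cdot n(w)<0\}}$. We start from $x_\e\in\Dd$ with an $\rF$-distributed velocity. The normal is a.s. unique at every hitting point, because the radial projection from any point sends $\sigma$-null sets to null sets of directions.

\begin{theorem}\label{kin}
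Under Assumption~\ref{as}, if $x_\e\to x\in\cDd$, then $\mathbf X^\e$ converges in law to $\QQ_x$ for the $\mathbf M_1$-topology as $\e\to0$.
\end{theorem}

\begin{corollary}
If $\Dd$ is $C^3$ and strongly convex, then for every $x\in\cDd$, \eqref{sde} has a pathwise unique strong solution, whose law is that of the process $R^*$ of~\cite{BF}.
\end{corollary}

\begin{proof}
Here $\Theta$ is bounded. Take $\rG=\rF$ satisfying the assumptions of~\cite[Subsection 2.4]{BF}, where it is proved that $\mathbf X^\e$ converges in law to $R^*$, for any initial condition in $\Dd\times\R^d$. By Theorem~\ref{kin}, the two laws agree when $x\in\Dd$. They agree on $\cDd$ because both processes are Feller.
\end{proof}

\section{Preliminaries}\label{sprel}

\subsection{Geometry of the domain}

We use freely the following consequences of convexity. The function $h$ is concave on $\cDd$. If $n$ is a normal at $w$, then $(w-u)\cdot n\geq h(u)$ for all $u\in\cDd$. We have $\sigma(B(u,r))\leq Cr^{d-1}$, and $|\Dd\cap B(u,r)|\geq cr^d$ if $u\in\cDd$ and $r\leq R$. For $u\in\Dd$, the substitution $w=u+\ell(u,\omega)\omega$ gives
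\begin{equation}\label{cv}
\dr\omega=(\omega\cdot n(w))|w-u|^{1-d}\sigma(\dr w).
\end{equation}
We introduce the weight
\[
W(x)=\int_0^\infty\theta(x,r)r^{-1-\alpha}\dr r .
\]
Since $\theta(x,\cdot)$ is nondecreasing, for any $K>0$ and $r>0$,
\begin{equation}\label{Wb}
\int_0^\infty\theta(x,Ks)s^{-1-\alpha}\dr s=K^\alpha W(x)\quad\text{and}\quad\theta(x,Kr)r^{-\alpha}\leq\alpha K^\alpha W(x).
\end{equation}
Let $\sd$ be the signed distance to $\pDd$, positive in $\Dd$. The next two lemmas are proved in Appendix~\ref{ageo}.

\begin{lemma}\label{rho}
There is a $2$-Lipschitz function $\rho:\R^d\to\R$, smooth outside $\pDd$, with the same sign as $\sd$ and with $\frac12|\rho|\leq|\sd|\leq\frac32|\rho|$, such that the following holds for all $x\in\Dd$.

(i) For $r\geq h(x)$, the maps $u\mapsto\sd(u)+n_x\cdot u$ and $u\mapsto\rho(u)+n_x\cdot u$ are $C\theta(x,Cr)$-Lipschitz on $B(x,r)$.

(ii) For $j=2,3$, we have $|D^j\rho|\leq C\theta(x,Ch(x))h(x)^{1-j}$ on $B(x,h(x)/2)$.
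\end{lemma}

It follows that, for $x\in\Dd$, $h=h(x)$ and $z\in\R^d$,
\begin{gather}
|\rho(x)-h|\leq Ch\,\theta(x,Ch),\label{rh}\\
|\rho(x+z)+\rho(x-z)-2\rho(x)|\leq C\theta(x,C(h+|z|))\,|z|\,(1\land|z|/h).\label{second}
\end{gather}

\begin{lemma}\label{curv}
There is a finite measure $m$ on $\pDd$ such that for all $x\in\cDd$ and $r\in(0,2R]$,
\[
\theta(x,r)\leq Cr^{2-d}m(B(x,Cr))\quad\text{and}\quad m(B(x,r))\leq Cr^{d-2}\theta(x,Cr).
\]
\end{lemma}

Set $\Phi(r)=\int_r^{2R}s^{1-d}\dr s$, which is bounded below on $(0,R]$. Lemma~\ref{curv} and Fubini's theorem give, for $x\in\cDd$ and $r\in(0,R]$,
\begin{gather}
W(x)\leq C+C\,k*m(x),\qquad \int\Phi(|x-w|\lor r)\,m(\dr w)\leq C\log(2R/r),\label{Wm}\\
c(1+\Theta(x))\leq1+\int\Phi(|x-w|)\,m(\dr w)\leq C(1+\Theta(x)).\label{Thm}
\end{gather}
Thus $\{\Theta=\infty\}$ is contained in the set where the Newtonian potential of $m$ is infinite, which has zero capacity.

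\subsection{Factorization of the generator}

We recall some facts on the Neumann Laplacian. As $\Dd$ is Lipschitz, its heat kernel is continuous and satisfies Gaussian upper bounds, and its semigroup is strongly continuous on $C(\cDd)$, see~\cite{BH} and~\cite[Chapter 3]{Da}. The Green function $\mathfrak g$ is thus symmetric, continuous on $\cDd^2$ outside the diagonal, and
\begin{equation}\label{green}
-C\leq\mathfrak g(x,y)\leq C\Phi(|x-y|).
\end{equation}
For $\psi$ bounded with mean $\bar\psi$, the function $\cG\psi=\int_\Dd\mathfrak g(\cdot,y)\psi(y)\dr y$ solves $-\Delta f=\psi-\bar\psi$ with the Neumann condition. Because $\Dd$ is convex, $\cG\psi$ is Lipschitz on $\cDd$, by a theorem of Maz'ya~\cite{Ma}.

Hence $\cN=\cG(C_c^\infty(\Dd))+\R$. Each $f\in\cN$ is Lipschitz and, by interior estimates, $h|D^2f|$ is bounded. Moreover, $\cN$ is dense in $C(\cDd)$. Indeed, by~\eqref{green}, its closure contains $\cG\psi+\R$ for every bounded $\psi$, and thus the range of the Neumann resolvent on $C(\cDd)$.

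\begin{lemma}\label{fact}
Let $\mu$ be a finite radially symmetric measure on $\R^d$ with a finite moment of some positive order. Set $\bar\mu(s)=\mu(|z|>s)/|\Sp|$ and $k_\mu(z)=\int_{|z|}^\infty\bar\mu(s)s^{1-d}\dr s$. For all $f\in\cN$ and $x\in\cDd$,
\[
\int[f(T_zx)-f(x)]\mu(\dr z)=k_\mu*\Delta f(x).
\]
\end{lemma}

\begin{proof}
For a.e. $\omega$, either $\ell(x,\omega)=0$ or the open segment from $x$ to $x+\ell(x,\omega)\omega$ lies in $\Dd$. By convexity, these segments cover $\Dd$. The left-hand side therefore equals
\[
\int_\Sp\int_0^{\ell(x,\omega)}\bar\mu(s)\,\omega\cdot\nabla f(x+s\omega)\,\dr s\,\dr\omega=-\int_\Dd\nabla k_\mu(y-x)\cdot\nabla f(y)\,\dr y.
\]
We have $k_\mu(\cdot-x)\in W^{1,1}(\Dd)$. Since $\nabla f$ and $\Delta f$ are bounded, the Neumann condition extends to test functions in $W^{1,1}(\Dd)$, and the result follows.
\end{proof}

Whenever the limit exists, we set
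\[
\cL f(x)=\lim_{\tau\to0}\int_{|z|>\tau}[f(T_zx)-f(x)]\nu(\dr z).
\]
The kernels associated with $\nu\indiq_{\{|z|>\tau\}}$ increase to $k$ as $\tau\to0$. Consequently,
\begin{equation}\label{LN}
\cL f=k*\Delta f\in C(\cDd)\quad\text{on $\cDd$, for all }f\in\cN.
\end{equation}

\subsection{It\^o's formula and occupation times}

\begin{lemma}\label{ito}
Let $X$ solve~\eqref{sde}. Let $f$ be Lipschitz on $\cDd$ and $C^2$ in $\Dd$, with $h|D^2f|$ bounded. Then a.s., $\cL f(X_s)$ is defined for a.e. $s$, is locally integrable, and
\[
f(X_t)=f(x)+\int_0^t\int[f(T_zX_{s-})-f(X_{s-})]\tilde N(\dr s,\dr z)+\int_0^t\cL f(X_s)\dr s.
\]
\end{lemma}

\begin{proof}
If $\alpha<1$, then $X$ has finite variation and is the sum of its jumps. The same holds for $f(X)$, and it suffices to compensate.

Assume that $\alpha\geq1$ and set $\Upsilon(u)=1+\int_{h(u)\land1}^1r^{-\alpha}\dr r$. Let $n$ be a normal at a boundary point nearest to $u$. If $\omega\cdot n\geq3/4$, then $\ell(u,\omega)\leq4h(u)/3$. Hence
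\[
\Upsilon(u)\leq C+C\int_{|z|\leq1}|T_zu-u-z|\,\nu(\dr z).
\]
The sum of the norms of the corrections with $|\Delta Z_s|\leq1$ is finite and has bounded jumps, so that its compensator is a.s. finite. Thus $\int_0^t\Upsilon(X_s)\dr s<\infty$, and in particular $X_s\in\Dd$ for a.e. $s$.

We may assume that $0\in\Dd$. For $\lambda\in(0,1)$, the function $f_\lambda=f(\lambda\,\cdot)$ is $C^2$ near $\cDd$, and the formula for $f_\lambda$ is the usual It\^o formula. Since $h(\lambda u)\geq\lambda h(u)$, we have, with $C_f$ independent of $\lambda$,
\[
|f_\lambda(T_zu)+f_\lambda(T_{-z}u)-2f_\lambda(u)|\leq C_f\min(|z|^2/h(u),|z|,1).
\]
The $\nu$-integral of this bound is at most $CC_f\Upsilon(u)$. We let $\lambda\to1$ by dominated convergence.
\end{proof}

\begin{proposition}\label{occ}
If $X$ solves~\eqref{sde} and is issued from $x$, then for all $t>0$ and $y\in\cDd$,
\[
\E\int_0^tk(X_s-y)\dr s\leq C(1+t)\Phi(|x-y|)\quad\text{and}\quad\E\int_0^tW(X_s)\dr s\leq C(1+t)(1+\Theta(x)).
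\]
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\Dd)$ be a probability density and $f=\cG\psi$. By~\eqref{LN}, $\cL f\leq-k*\psi+C$. Lemma~\ref{ito} and~\eqref{green} give
\[
\E\int_0^tk*\psi(X_s)\dr s\leq f(x)-\E f(X_t)+Ct\leq C(1+t)\int\Phi(|x-y|)\psi(y)\dr y.
\]
This proves the first bound for a.e. $y\in\Dd$, hence for all $y\in\cDd$ by Fatou's lemma. The second one follows by integrating against $m(\dr y)$ and using~\eqref{Wm} and~\eqref{Thm}.
\end{proof}

\section{The Lipschitz estimate}\label{slip}

We set $q=1+\alpha/2$, so that $1\lor\alpha<q<2\land(1+\alpha)$. For $A>0$ and $\kappa\in(0,1]$, let
\[
V_\kappa(x,y)=\big(\kappa^q+|x-y|^q+A|\rho(x)-\rho(y)|^q\big)^{1/q}.
\]

\begin{proposition}\label{lip}
One can choose $A$ and $C$ such that for all $\kappa\in(0,1]$ and $x,y\in\Dd$,
\[
\limsup_{\tau\to0}\int_{|z|>\tau}[V_\kappa(T_zx,T_zy)-V_\kappa(x,y)]\nu(\dr z)\leq C(W(x)+W(y))|x-y|.
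\]
\end{proposition}

The case $x=y$ is trivial. In the whole section, we fix $x\neq y$ in $\Dd$ and write
\begin{gather*}
v=x-y,\quad\delta=|v|,\quad a=\rho(x)-\rho(y),\quad b=|h(x)-h(y)|,\\
H=h(x)\lor h(y),\quad S=H+\delta,\quad\cW=W(x)+W(y).
\end{gather*}
For $z=r\omega$, setting $\ell_x=\ell(x,\omega)$ and $\ell_y=\ell(y,\omega)$, the jump transforms $(v,a)$ into $(v+\xi\omega,a')$, where
\[
\xi=r\land\ell_x-r\land\ell_y,\qquad a'=\rho(x+z)_+-\rho(y+z)_+.
\]
Note that $\xi$ is bounded and vanishes for small $r$. Since $q>\alpha$, \eqref{Wb} gives, for any fixed $K$,
\begin{equation}\label{basic}
(\delta\land H)^qH^{-\alpha}\theta(x,KS)\leq C\delta^qS^{-\alpha}\theta(x,KS)\leq CK^\alpha\delta^qW(x).
\end{equation}

\subsection{Short and long parts of the correction}

We write $\xi=\xi^-+\xi^+$, with
\[
\xi^-=r\land\delta\land\ell_x-r\land\delta\land\ell_y,\qquad\xi^+=(r\land\ell_x-\delta)_+-(r\land\ell_y-\delta)_+.
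\]
For $t\in[0,1]$, let $x_t=y+tv$, $\ell_t=\ell(x_t,\omega)$, and let $n_t$ be a normal at $x_t+\ell_t\omega$. Then $\omega\cdot n_t\geq h(x_t)/\ell_t>0$. The map $t\mapsto\ell_t$ is concave and Lipschitz, and $-(v\cdot n_t)/(\omega\cdot n_t)$ is a supergradient at $t$. Thus
\begin{equation}\label{xip}
\xi^+=-\int_0^1\indiq_{\{\delta<\ell_t<r\}}\frac{v\cdot n_t}{\omega\cdot n_t}\,\dr t.
\end{equation}
When $\ell_t>\delta$, we have $H\leq h(x_t)+\delta\leq2\ell_t$, so that
\begin{equation}\label{long}
S\leq3\ell_t\quad\text{and}\quad|n_t-n_x|\leq\theta(x,2\ell_t).
\end{equation}
Finally, a dyadic decomposition, the bound $\sigma(B(x_t,s))\leq Cs^{d-1}$ and~\eqref{Wb} give
\begin{equation}\label{surf}
\int_{\pDd}\theta(x,C|w-x_t|)\,|w-x_t|^{1-d-\alpha}\indiq_{\{|w-x_t|>\delta\}}\sigma(\dr w)\leq CW(x).
\end{equation}

\subsection{The mean of the correction}

\begin{lemma}\label{mean}
It holds that $\int\xi\,(v\cdot\omega)\,\nu(\dr z)\leq C\delta^2\cW$.
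\end{lemma}

\begin{proof}
{\it Step 1: the long part.} By~\eqref{xip} and~\eqref{cv},
\[
\int\xi^+(v\cdot\omega)\nu(\dr z)=-\frac1\alpha\int_0^1v\cdot M_tv\,\dr t,\quad\text{where}\quad M_t=\int_{|w-x_t|>\delta}\frac{(w-x_t)\otimes n(w)}{|w-x_t|^{d+\alpha}}\sigma(\dr w).
\]
The matrix $M_t$ has a nonnegative trace, by convexity. It is also symmetric. Indeed, if the indicator of $\{|w-x_t|>\delta\}$ is replaced by a smooth radial cutoff, the integral takes the form $\int_{\pDd}\nabla\varphi\otimes n\,\dr\sigma=\int_\Dd D^2\varphi$, and we can pass to the limit.

By~\eqref{long} and~\eqref{surf}, $M_t=g_t\otimes n_x+O(W(x))$ for some vector $g_t$. The symmetry implies that $g_t=(g_t\cdot n_x)n_x+O(W(x))$, and the sign of the trace that $g_t\cdot n_x\geq-CW(x)$. Hence $v\cdot M_tv\geq-C\delta^2W(x)$.

\smallskip{\it Step 2: the short part.} Integrating first in $r$, we find
\[
\int\xi^-\omega\,\nu(\dr z)=\frac{j(y)-j(x)}{\alpha},\quad\text{where}\quad j(u)=\int_{|z|<\delta}\frac{z}{|z|^{d+\alpha}}\indiq_{\{u+z\notin\Dd\}}\dr z.
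\]
The set $\{z:u+z\notin\Dd\}$ contains the half-space $\{z\cdot n_u\geq h(u)\}$. Their difference does not meet $\{|z|<h(u)\}$. By Lemma~\ref{rho}-(i), for $s\geq h(u)$, its intersection with $B(0,s)$ lies in the slab $\{0<h(u)-z\cdot n_u\leq Cs\theta(u,Cs)\}$, and thus has volume at most $Cs^d\theta(u,Cs)$. Summing over dyadic values of $s\leq2\delta$, we get
\[
j(u)=J(h(u))n_u+O(\delta W(u)),\quad\text{where}\quad J(s)=\int_{|z|<\delta}\frac{z_1}{|z|^{d+\alpha}}\indiq_{\{z_1\geq s\}}\dr z
\]
is nonnegative and nonincreasing. By convexity, $v\cdot n_x\geq h(y)-h(x)\geq v\cdot n_y$. Therefore
\[
v\cdot(j(y)-j(x))\leq-\big(J(h(x))-J(h(y))\big)\big(h(y)-h(x)\big)+C\delta^2\cW\leq C\delta^2\cW.\qedhere
\]
\end{proof}

\subsection{The size of the correction}

\begin{lemma}\label{size}
We can write $\xi=\xi_1+\xi_2$, with
\[
\int|\xi_1|^q\nu(\dr z)\leq C|a|^qH^{-\alpha}+C\delta^q\cW\quad\text{and}\quad\int|\xi_2|\,\nu(\dr z)\leq C\delta\cW.
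\]
\end{lemma}

\begin{proof}
By Lemma~\ref{rho}-(i) and~\eqref{rh}, $b\leq|a|+C(\delta\land H)\theta(x,CS)$. In view of~\eqref{basic}, it is enough to prove the lemma with $b$ in place of $|a|$.

\smallskip{\it Step 1: the long part.} Lemma~\ref{rho}-(i) gives $|v\cdot n_x|\leq b+C\delta\theta(x,CS)$. By~\eqref{long}, we deduce that $|v\cdot n_t|\leq b+C\delta\theta(x,C\ell_t)$ when $\ell_t>\delta$. By~\eqref{xip}, we may thus write $\xi^+=\xi_1^++\xi_2$, with
\[
|\xi_1^+|\leq b\int_0^1\frac{\indiq_{\{\delta<\ell_t<r\}}}{\omega\cdot n_t}\dr t\quad\text{and}\quad|\xi_2|\leq C\delta\int_0^1\frac{\indiq_{\{\delta<\ell_t<r\}}}{\omega\cdot n_t}\theta(x,C\ell_t)\dr t.
\]
The bound on $\xi_2$ follows from~\eqref{cv} and~\eqref{surf}. For $\xi_1^+$, we use Jensen's inequality, then~\eqref{cv}, the bound $\omega\cdot n_t\geq h(x_t)/\ell_t$ and~\eqref{long}:
\[
\int|\xi_1^+|^q\nu(\dr z)\leq Cb^q\int_0^1h(x_t)^{1-q}\int_{|w-x_t|\geq S/3}|w-x_t|^{q-d-\alpha}\sigma(\dr w)\,\dr t\leq Cb^qS^{q-1-\alpha}\int_0^1h(x_t)^{1-q}\dr t.
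\]
We used that $q<1+\alpha$. Since $h(x_t)\geq(t\land(1-t))H$ and $q<2$, the last integral is at most $CH^{1-q}$. As $S\geq H$, we end with $Cb^qH^{-\alpha}$.

\smallskip{\it Step 2: comparison of the short part with a flat model.} We set $\xi_1=\xi_1^++\xi^-$. Since $\xi^-=0$ if $h(x)\land h(y)\geq\delta$, we may assume that $H\leq2\delta$. Let $\theta_0=\theta(x,3\delta)$, $n=n_x$, $s=r\land\delta$, and $\lambda_u=h(u)/(\omega\cdot n)_+\in(0,\infty]$ for $u\in\{x,y\}$. We claim that
\begin{equation}\label{flat}
|s\land\ell_u-s\land\lambda_u|\leq2s\min(1,\theta_0/|\omega\cdot n|).
\end{equation}
Only the case $|\omega\cdot n|>2\theta_0$ needs a proof. We have $\ell_u(\omega\cdot n_u)\leq h(u)$ and $|n_u-n|\leq\theta_0$. Moreover, if $\ell_u<s$, any normal $n'$ at $u+\ell_u\omega$ satisfies $\ell_u(\omega\cdot n')\geq h(u)$ and $|n'-n|\leq\theta_0$. If $\omega\cdot n<-2\theta_0$, it follows that $\ell_u\geq s$, and the left-hand side of~\eqref{flat} vanishes. If $\omega\cdot n>2\theta_0$, it follows that
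\[
s\land\frac{h(u)}{\omega\cdot n+\theta_0}\leq s\land\ell_u\leq s\land\frac{h(u)}{\omega\cdot n-\theta_0},
\]
which gives~\eqref{flat}.

Since $q>1$, we have $\int_\Sp\min(1,\theta_0/|\omega\cdot n|)^q\dr\omega\leq C\theta_0$. Since $q>\alpha$, we conclude that
\[
\int|s\land\ell_u-s\land\lambda_u|^q\nu(\dr z)\leq C\theta_0\delta^{q-\alpha}\leq C\delta^qW(x).
\]

{\it Step 3: the flat model.} The quantity $|s\land\lambda_x-s\land\lambda_y|$ vanishes unless $r(\omega\cdot n)>h(x)\land h(y)$, and is then at most $r\land(b/(\omega\cdot n))$. The $\nu$-integral of its $q$-th power is thus bounded by
\[
\int_{\omega\cdot n>0}(\omega\cdot n)^{\alpha-q}\dr\omega\int_{h(x)\land h(y)}^\infty(r\land b)^qr^{-1-\alpha}\dr r.
\]
The first factor is finite because $q<1+\alpha$. The second one is at most $Cb^qH^{-\alpha}$. This is clear if $h(x)\land h(y)\geq H/2$. Otherwise $b\geq H/2$, and it is at most $Cb^{q-\alpha}\leq Cb^qH^{-\alpha}$.
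\end{proof}

\subsection{The normal component}

\begin{lemma}\label{normal}
It holds that $\limsup_{\tau\to0}\int_{|z|>\tau}(|a'|^q-|a|^q)\nu(\dr z)\leq-c|a|^qH^{-\alpha}+C\delta^q\cW$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $e(z)=\rho(x+z)-\rho(y+z)-a$. We show that
\begin{equation}\label{ee}
\int|e(z)|^q\nu(\dr z)\leq C\delta^q\cW\quad\text{and}\quad\int|e(z)+e(-z)|\,\nu(\dr z)\leq C\delta\cW.
\end{equation}
By Lemma~\ref{rho}-(i), $|e(z)|\leq C\theta(x,C(S+|z|))(\delta\land|z|)$. By~\eqref{Wb}, this settles the region $|z|>S/6$.

Consider now $|z|\leq S/6$. If $\delta\leq h(x)/4$, then $|z|\leq h(x)/4$ and Lemma~\ref{rho}-(ii) gives
\[
|e(z)|\leq C\theta(x,CS)\delta|z|/S\quad\text{and}\quad|e(z)+e(-z)|\leq C\theta(x,CS)\delta|z|^2/S^2.
\]
This suffices, as $\alpha<q<2$. If $\delta>h(x)/4$, then $S\leq6\delta$, and the bound $|e(z)|\leq C\theta(x,CS)|z|$ suffices for the first integral. For the second one, we apply~\eqref{second} at $u=x$ and at $u=y$. Each point contributes at most
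\[
Ch(u)^{1-\alpha}\theta(u,Ch(u))+C\int_{h(u)}^S\theta(u,Cr)r^{-\alpha}\dr r\leq CSW(u)\leq C\delta\cW.
\]

{\it Step 2.} We have $|a'|\leq|a+e(z)|$, and $a'=0$ on $E=\{z:z\cdot n_x\geq h(x),\ z\cdot n_y\geq h(y)\}$. We use the inequality
\begin{equation}\label{taylor}
|u+w|^q\leq|u|^q+q|u|^{q-2}u\cdot w+C|w|^q,
\end{equation}
valid in any dimension, together with $|a+e|^q\geq2^{1-q}|a|^q-|e|^q$. We get
\[
|a'|^q-|a|^q\leq q|a|^{q-2}a\,e(z)+C|e(z)|^q-2^{1-q}|a|^q\indiq_E(z).
\]
By~\eqref{ee} and since $|a|\leq2\delta$, the $\limsup$ in the statement is at most $C\delta^q\cW-2^{1-q}|a|^q\nu(E)$.

If $|n_x-n_y|\leq1/2$, then $E$ contains $\{r\geq4H,\ \omega\cdot n_x\geq3/4\}$, whence $\nu(E)\geq cH^{-\alpha}$. Otherwise, $\theta(x,S)>1/2$. Since $|a|\leq2(\delta\land H)$, \eqref{basic} then shows that $|a|^qH^{-\alpha}\leq C\delta^q\cW$. The result follows in both cases.
\end{proof}

\subsection{Conclusion}

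\begin{proof}[Proof of Proposition~\ref{lip}]
Write $V=V_\kappa(x,y)\geq\delta$ and $V'=V_\kappa(T_zx,T_zy)$. By the triangle inequality, the concavity of $s\mapsto s^{1/q}$ and~\eqref{taylor},
\begin{align*}
V'-V&\leq\big(\kappa^q+|v+\xi_1\omega|^q+A|a'|^q\big)^{1/q}-V+|\xi_2|\\
&\leq V^{1-q}\Big[\delta^{q-2}\xi\,(v\cdot\omega)+C|\xi_1|^q+\frac Aq(|a'|^q-|a|^q)\Big]+2|\xi_2|.
\end{align*}
In the last line, we replaced $\xi_1$ by $\xi$ in the linear term, at the cost $V^{1-q}\delta^{q-1}|\xi_2|\leq|\xi_2|$. By Lemmas~\ref{mean}, \ref{size} and~\ref{normal}, the quantity to be bounded is at most
\[
V^{1-q}\big[(C-cA)|a|^qH^{-\alpha}+C(1+A)\delta^q\cW\big]+C\delta\cW,
\]
with $c$ and $C$ independent of $A$. We choose $A=C/c$ and use that $V^{1-q}\delta^q\leq\delta$.
\end{proof}

\section{The semigroup}\label{sgen}

\begin{lemma}\label{pot}
(a) If $\mu$ is a finite nonnegative measure and $y\in\cDd$, then $k*\mu(y)$ is the limit, as $r\to0$, of the mean of $k*\mu$ over $\Dd\cap B(y,r)$.

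(b) If $\mu$ is a finite signed measure on $\cDd$ and $k*\mu$ is a.e. constant on $\Dd$, then $\mu\in\R\mu_\Dd$.
\end{lemma}

\begin{proof}
The mean of $k(\cdot-w)$ over $\Dd\cap B(y,r)$ is at most $Ck(y-w)$ and tends to $k(y-w)$. Point (a) follows by dominated convergence if $k*\mu(y)<\infty$, and by Fatou's lemma otherwise.

For (b), we may subtract a multiple of $\mu_\Dd$ and assume that $k*\mu^+=k*\mu^-$ a.e. on $\Dd$. By (a), this equality holds on $\cDd$. For $y\notin\cDd$, the balayage $\beta_y$ of $\delta_y$ is a finite measure on $\cDd$ such that $k*\beta_y=k(\cdot-y)$ quasi-everywhere on $\cDd$, see~\cite[Chapter IV]{La}. By (a) again, this holds everywhere on $\cDd$. Thus $k*\mu^\pm(y)=\int(k*\mu^\pm)\dr\beta_y$, so that the two potentials agree on $\R^d$. A finite measure being determined by its Riesz potential~\cite[Chapter I]{La}, we get $\mu=0$.
\end{proof}

\begin{proposition}\label{hy}
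The closure of $(\cL,\cN)$ generates a conservative Feller semigroup $(P_t)_{t\geq0}$ on $C(\cDd)$. The law $\mu_\Dd$ is invariant, and $\osc P_tf\leq e^{-\lambda_0t}\osc f$ for all $f\in C(\cDd)$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\Pi f$ be the mean of $f$ over $\Dd$. If $f\in\cN$ reaches its maximum at $x\in\cDd$, then, keeping only the jumps with $x+z\in\Dd$,
\begin{equation}\label{pmp}
\cL f(x)\leq\lambda_0(\Pi f-f(x))\leq0.
\end{equation}
Thus $\cL$ satisfies the positive maximum principle. Applying~\eqref{pmp} to $f$ and $-f$, we also find that $\lambda_0\osc f\leq\osc\cL f$.

\smallskip{\it Step 2.} The space $\cL\cN+\R$ is dense in $C(\cDd)$. Indeed, a signed measure $\mu$ that annihilates it has mass zero and satisfies $\int(k*\mu)\psi=0$ for all $\psi\in C_c^\infty(\Dd)$ with mean zero. By Lemma~\ref{pot}-(b), $\mu=0$.

On $C(\cDd)/\R$, normed by the oscillation, the inverse of $\cL$ thus extends to an operator $\mathcal B$ of norm at most $1/\lambda_0$. For $\lambda\in(0,\lambda_0)$, the operator $\lambda-\cL=(\lambda\mathcal B-1)\cL$ has a dense range in this quotient. Its range contains the constants, and is therefore dense in $C(\cDd)$. Since $\cN$ is dense and $\cL1=0$, the Hille--Yosida theorem~\cite[Theorem 4.2.2]{EK} applies.

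\smallskip{\it Step 3.} For $f\in\cN$, we have $\mu_\Dd(\cL f)=\int_\Dd(k*\mu_\Dd)\Delta f=0$, because $\int_\Dd\Delta f=0$. As $\cN$ is a core, $\mu_\Dd$ is invariant. Finally, by~\eqref{pmp}, the bounded perturbation $\cL-\lambda_0(\Pi-1)$ satisfies the positive maximum principle. Its closure thus generates a conservative Feller semigroup $(P'_t)_{t\geq0}$. Modulo constants, $P_t=e^{-\lambda_0t}P_t'$, whence the last claim.
\end{proof}

\section{The scattering process and the existence of solutions}\label{sscat}

We grant Assumption~\ref{as}, with $p\leq1$ without loss of generality. We fix $\gamma\in(\alpha/2,\alpha\land p)$ and set $\eta=\e^{1/\alpha}$.

The path of $\mathbf X^\e$ consists of straight flights. We call them \emph{inner} or \emph{wall} flights, according to whether they start from $\Dd$ or from $\pDd$. Let $Y_i$ be the starting point of the $(i+1)$-th inner flight. This flight ends at $T_{\zeta_{i+1}}Y_i$, where $\zeta_i=\eta E_iU_i$, the variables $E_i\sim\mathrm{Exp}(1)$ and $U_i\sim\rF$ being independent. We set
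\[
X^\e_t=Y_{\lfloor t/\e\rfloor},\qquad Z^\e_t=\sum_{i\leq t/\e}\zeta_i,\qquad\nu_\e=\e^{-1}\PP(\zeta_1\in\cdot).
\]
By Assumption~\ref{as}, for all $r>0$,
\begin{equation}\label{tail}
c(r+\eta)^{-\alpha}\leq\nu_\e(|z|\geq r)\leq C(r+\eta)^{-\alpha}\quad\text{and}\quad\lim_{\e\to0}\nu_\e(|z|\geq r)=\nu(|z|\geq r).
\end{equation}
In particular, $Z^\e$ converges in law to $Z$ for the $\mathbf J_1$-topology.

\subsection{Time spent near the boundary}

\begin{lemma}\label{barrier}
There is $L\geq1$ such that the function $g=(\rho+L\eta)^\gamma$ satisfies, for all $x\in\Dd$,
\[
\int[g(T_zx)-g(x)]\nu_\e(\dr z)\geq c(h(x)+\eta)^{\gamma-\alpha}-C\int_\eta^\infty\theta(x,r)r^{\gamma-1-\alpha}\dr r.
\]
\end{lemma}

\begin{proof}
Set $s=\rho(x)+L\eta$, $u(z)=\rho(x+z)-\rho(x)$ and $u_0(z)=-n_x\cdot z$. Then $g(x)=s^\gamma$ and $g(T_zx)\geq(s+u(z))_+^\gamma$.

\smallskip{\it Step 1.} The principal value $c_\gamma$ of $\int[(1+z_1)_+^\gamma-1]\nu(\dr z)$ is a convex function of $\gamma\in(0,\alpha)$. It is negative near $0$ and classically vanishes at $\alpha/2$, see e.g.~\cite[Appendix B]{BF}. Hence $c_\gamma>0$ for our choice of $\gamma$. By scaling,
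\[
\int[(s+u_0(z))_+^\gamma-s^\gamma]\nu_\e(\dr z)=s^{\gamma-\alpha}\int[(1+z_1)_+^\gamma-1]\nu_{\e/s^\alpha}(\dr z).
\]
Since $\e/s^\alpha\leq L^{-\alpha}$, \eqref{tail} allows us to fix $L$ such that this is at least $c_\gamma s^{\gamma-\alpha}/2$. From now on, $s$ is comparable to $h(x)+\eta$.

\smallskip{\it Step 2.} We now replace $u_0$ by $u$. By Lemma~\ref{rho}-(i), $|u(z)-u_0(z)|\leq C\theta(x,C(s+|z|))|z|$. On $\{|z|\leq s/4\}$, we group $z$ with $-z$ and use Taylor's formula and~\eqref{second}. The error is at most
\[
C\theta(x,Cs)\int_{|z|\leq s}\Big[s^{\gamma-1}|z|\Big(1\land\frac{|z|}{h(x)}\Big)+s^{\gamma-2}|z|^2\Big]\nu_\e(\dr z)\leq C\theta(x,Cs)s^{\gamma-\alpha}.
\]
The last inequality follows from~\eqref{tail}, treating separately the cases $h(x)\geq\eta$ and $h(x)<\eta$.

On $\{|z|>s/4\}$, for any $\varsigma>0$, the pointwise error is at most
\[
|u(z)-u_0(z)|^\gamma\leq(\varsigma+C_\varsigma\theta(x,C|z|))|z|^\gamma.
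\]
By~\eqref{tail}, its integral is at most $C\varsigma s^{\gamma-\alpha}+C_\varsigma\int_s^\infty\theta(x,Cr)r^{\gamma-1-\alpha}\dr r$. We conclude by choosing $\varsigma$ small.
\end{proof}

\begin{proposition}\label{count}
For $t\in\e\mathbb N$, let $M_t$ be the expected number of wall flights before the start of the $(t/\e+1)$-th inner flight. For $\e$ small enough, uniformly in $x_\e\in\Dd$,
\[
I_t:=\E\int_0^t(h(X^\e_s)+\eta)^{\gamma-\alpha}\dr s\leq C(1+t)\quad\text{and}\quad M_t\leq C(1+t)\eta^{-\gamma}.
\]
\end{proposition}

\begin{proof}
{\it Step 1.} The domain satisfies a uniform interior cone condition, so that each wall flight ends in $\Dd$ with conditional probability at least $c$. By~\eqref{tail}, the inner flight issued from $Y_i$ ends on $\pDd$ with conditional probability at most $C\e(h(Y_i)+\eta)^{-\alpha}$. Hence $M_t\leq C\eta^{-\gamma}I_t<\infty$.

\smallskip{\it Step 2.} We repeat the proof of Proposition~\ref{occ}. Let $f=\cG\psi$, where $\psi\in C_c^\infty(\Dd)$ is a probability density. By Lemma~\ref{fact}, the mean increment of $f$ during an inner flight issued from $u$ is at most $\e(C-k_{\nu_\e}*\psi(u))$.

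Let $\mu$ be the law of $\eta E_1U'$, with $U'\sim\rG$ independent of $E_1$. For $w\in\pDd$, we have $T_zw=w$ when $z\cdot n(w)>0$. The mean increment of $f$ during a wall flight issued from $w$ is therefore
\[
2k_\mu*\Delta f(w)\leq Ck_\mu*\indiq_\Dd(w)\leq C\eta^p,
\]
because $\bar\mu(s)\leq C(\eta/s)^p$. With $\Xi=1+t+\eta^pM_t$, we deduce that for a.e. $y\in\Dd$,
\[
\E\int_0^tk_{\nu_\e}(X^\e_s-y)\dr s\leq C\,\Xi\,\Phi(|x_\e-y|).
\]
By~\eqref{tail}, $k_{\nu_\e}(z)\geq c(|z|+\eta)^{2-d-\alpha}$. For $w\in\pDd$ and $r\in[\eta,R]$, averaging over $y\in\Dd\cap B(w,r)$ gives
\[
\E\int_0^t\indiq_{\{|X^\e_s-w|\leq Cr\}}\dr s\leq C\,\Xi\,r^{d+\alpha-2}\Phi(|x_\e-w|\lor r).
\]
We integrate against $m(\dr w)$ and use Lemma~\ref{curv} and~\eqref{Wm} to find
\[
\E\int_0^t\theta(X^\e_s,r)\dr s\leq C\,\Xi\,r^\alpha\log(2R/r).
\]

{\it Step 3.} The function $g$ of Lemma~\ref{barrier} is bounded on $\cDd$. Wall flights cannot decrease it, since it is minimal on $\pDd$. By Lemma~\ref{barrier} and Steps 2 and 1,
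\[
cI_t\leq C+C\,\Xi\int_0^Rr^{\gamma-1}\log(2R/r)\dr r+Ct\leq C(1+t)+C\eta^{p-\gamma}I_t.
\]
The last term can be absorbed, because $p>\gamma$.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{limit}
If $x_\e\to x\in\cDd$, the family $(Z^\e,X^\e)$ is tight for the $\mathbf J_1$-topology as $\e\to0$. Every limit point $(Z,X)$ solves~\eqref{sde}, and $X$ spends zero time on $\pDd$.
\end{proposition}

\begin{proof}
For $\tau>0$, let $K^\tau(Z,X)$ be the sum in~\eqref{sde} restricted to the jumps with $|\Delta Z_s|>\tau$. We write
\[
X^\e=x_\e+Z^\e+K^\tau(Z^\e,X^\e)+O^{\e,\tau}.
\]
The remainder $O^{\e,\tau}$ consists of the wall flights and of the corrections of the jumps of size at most $\tau$. The mean length of a wall flight is at most $C\eta^p$. By~\eqref{tail},
\begin{equation}\label{small}
\int|T_zu-u-z|\indiq_{\{|z|\leq\tau\}}\nu_\e(\dr z)\leq\tau^{1-\gamma}\int_{|z|\geq h(u)}|z|^\gamma\nu_\e(\dr z)\leq C\tau^{1-\gamma}(h(u)+\eta)^{\gamma-\alpha}.
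\end{equation}
Proposition~\ref{count} thus gives
\begin{equation}\label{rem}
\E\sup_{s\leq t}|O^{\e,\tau}_s|\leq C(1+t)(\tau^{1-\gamma}+\eta^{p-\gamma}).
\end{equation}
The process $K^\tau(Z^\e,X^\e)$ is constant on any interval where $Z^\e$ oscillates by less than $\tau$. Tightness therefore follows from that of $Z^\e$, from~\eqref{rem} and from the boundedness of $\Dd$.

Let $(Z,X)$ be a limit point. The increments of $Z$ after time $t$ are independent of $(Z_s,X_s)_{s\leq t}$, since the same holds before the limit. By Fatou's lemma,
\[
\E\int_0^th(X_s)^{\gamma-\alpha}\dr s\leq C(1+t).
\]
Thus $X$ spends zero time on $\pDd$ and, by the compensation formula, $X_{s-}\in\Dd$ at every jump time $s$ of $Z$. As $T$ is continuous on $\Dd\times\R^d$, the map $K^\tau$ is a.s. continuous at $(Z,X)$. Hence~\eqref{rem} implies, for all but countably many $t$,
\[
\E|X_t-x-Z_t-K^\tau(Z,X)_t|\leq C(1+t)\tau^{1-\gamma}.
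\]
Finally, \eqref{small} also holds for $\nu$, with $\eta=0$. This shows that the sum in~\eqref{sde} converges absolutely, and it remains to let $\tau\to0$.
\end{proof}

\section{Proofs of the main results}\label{sconc}

\begin{proof}[Proof of Theorem~\ref{main}]
Weak existence follows from Proposition~\ref{limit}, applied with any admissible pair $(\rF,\rG)$. By Lemma~\ref{ito}, any solution solves the martingale problem for $(\cL,\cN)$. By Proposition~\ref{hy} and~\cite[Theorem 4.4.1]{EK}, it is a Markov process with semigroup $(P_t)_{t\geq0}$. Its law is thus unique, and it spends zero time on $\pDd$ by Proposition~\ref{limit}. This proves (a).

Let $X$ and $Y$ be as in (c), with $\Theta(x)+\Theta(y)<\infty$. By Lemma~\ref{ito}, the process
\[
U=(X-Y,\rho(X)-\rho(Y))
\]
is the sum of an absolutely continuous drift and of a compensated Poisson integral whose integrand is $O(|z|\land1)$. Now $V_\kappa(X,Y)=\Psi(U)$, where $\nabla\Psi$ is $(q-1)$-H\"older on bounded sets. Since $q>\alpha$, It\^o's formula applies to $\Psi$, as is seen by mollification. The drift of $V_\kappa(X,Y)$ is the principal value that appears in Proposition~\ref{lip}, evaluated at $(X_s,Y_s)$, which belongs to $\Dd^2$ for a.e. $s$.

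With the constant $C$ of Proposition~\ref{lip}, set $\Lambda_t=C\int_0^t(W(X_s)+W(Y_s))\dr s$. By Proposition~\ref{occ},
\[
\E\Lambda_t\leq C'(1+t)(1+\Theta(x)+\Theta(y)).
\]
The process $e^{-\Lambda_t}V_\kappa(X_t,Y_t)$ is a nonnegative local supermartingale. Applying the maximal inequality and letting $\kappa\to0$, we get, for all $u>0$,
\[
\PP\Big(\sup_{s\geq0}e^{-\Lambda_s}|X_s-Y_s|>u\Big)\leq\frac{C|x-y|}{u}.
\]
If $x=y$, this shows that $X=Y$. Strong existence then follows from the Yamada--Watanabe theorem~\cite{Ku}, and (b) is proved. If $x\neq y$, we choose $u=\sqrt\lambda\,|x-y|$. The probability in (c) is at most $C\lambda^{-1/2}+\PP(\Lambda_t>\frac12\log\lambda)$, and we use Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
We have just seen that $\QQ_x$ is Markov with semigroup $(P_t)_{t\geq0}$. Point (b) and the description of the generator thus follow from Proposition~\ref{hy}. By~\eqref{LN}, $(\mu_0P_t)_{t\geq0}$ is a weak solution to~\eqref{pde}. Conversely, for any weak solution and any $\lambda>0$, the measure $\hat\mu=\int_0^\infty e^{-\lambda t}\mu_t\dr t$ satisfies $\hat\mu((\lambda-\cL)f)=\mu_0(f)$ for all $f\in\cN$. This determines $\hat\mu$, since $(\lambda-\cL)\cN$ is dense. As $t\mapsto\mu_t(f)$ is continuous, uniqueness follows.

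For (c), fix $\lambda>0$ and two nonnegative functions $\psi_1,\psi_2\in C_c^\infty(\Dd)$, seen as measures. Set
\[
\pi_i=\int_0^\infty e^{-\lambda t}\psi_iP_t\,\dr t,\qquad u_i=k*\pi_i,\qquad\chi_i=\psi_i-\lambda\pi_i.
\]
The measure $\chi_i$ has mass zero. By Proposition~\ref{occ}, $u_i$ is bounded on $\cDd$. Thus $\pi_i(B(y,r))\leq C_{\lambda,\psi_i}r^{d+\alpha-2}$, and $\cG\chi_i$ is continuous on $\cDd$ by~\eqref{green}.

The identity $\chi_i(f)=-\int_\Dd u_i\Delta f$, applied to $f=\cG\psi$ for all $\psi\in C_c^\infty(\Dd)$, shows that $u_i-\cG\chi_i$ is constant a.e. on $\Dd$. By Lemma~\ref{pot}-(a), it is constant on $\cDd$. Consequently,
\[
\int u_1\psi_2=\iint\mathfrak g\,\dr\chi_1\dr\chi_2+\lambda\iint k(x-y)\pi_1(\dr x)\pi_2(\dr y),
\]
which is symmetric in the indices. Inverting the Laplace transform, we get $\int\psi_1P_t(k*\psi_2)=\int\psi_2P_t(k*\psi_1)$ for all $t$, which is (c).
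\end{proof}

\begin{proof}[Proof of Theorem~\ref{kin}]
By Proposition~\ref{limit} and Theorem~\ref{main}-(a), $X^\e$ converges in law to $\QQ_x$ for the $\mathbf J_1$-topology. It remains to come back to the physical time.

Fix $t>0$ and let $t_i$ be the time at which $\mathbf X^\e$ starts its $(i+1)$-th inner flight. The difference between $t_i$ and $\e(E_1+\dots+E_i)$ is due to the wall flights and to the interrupted inner flights, each of which is followed by a wall flight. For $i\leq t/\e$, Proposition~\ref{count} shows that there are $O(\eta^{-\gamma})$ such flights, in probability. A wall flight has mean duration at most $\e$, and $\max_{i\leq t/\e}E_i=O(\log(1/\e))$ in probability. Since $\e\eta^{-\gamma}\log(1/\e)\to0$, the law of large numbers gives $\max_{i\leq t/\e}|t_i-i\e|\to0$ in probability.

The step process $\sum_iY_i\indiq_{[t_i,t_{i+1})}$ therefore converges in law to $\QQ_x$ for the $\mathbf J_1$-topology. As the mesh tends to zero, any path that moves monotonically along the segment $[Y_i,Y_{i+1}]$ during each interval $[t_i,t_{i+1}]$ has the same limit for the $\mathbf M_1$-topology, see~\cite[Appendix C]{BF}. The uniform distance from $\mathbf X^\e$ to such a path is at most the total length of the wall flights, which is $O(\eta^{p-\gamma})$ in mean. This completes the proof.
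\end{proof}

\appendix
\section{Two geometric lemmas}\label{ageo}

\begin{proof}[Proof of Lemma~\ref{rho}]
For a.e. $u$, the vector $-\nabla\sd(u)$ is a normal at a boundary point nearest to $u$. If $u\in B(x,r)$ and $r\geq h(x)$, this point lies in $B(x,3r)$. This proves (i) for $\sd$.

We use Lieberman's regularization~\cite{Li}. Let $\chi$ be a smooth even probability density supported in the unit ball, and set
\[
G(u,\tau)=\int\sd(u+\tau\zeta/2)\chi(\zeta)\dr\zeta.
\]
This function is $1$-Lipschitz in $u$, $\frac12$-Lipschitz in $\tau$, and smooth on $\{\tau\neq0\}$. Let $\rho(u)$ be the unique fixed point of $G(u,\cdot)$. Then $\rho$ is $2$-Lipschitz and $|\rho-\sd|\leq|\rho|/2$, which gives the sign and the size of $\rho$. It is smooth outside $\pDd$ by the implicit function theorem.

Since $\chi$ is even, $G(u,\tau)+n_x\cdot u$ is the same average of the function $\sd(\cdot)+n_x\cdot(\cdot)$. Take $u\in B(x,r)\setminus\pDd$, with $r\geq h(x)$, and $\tau=\rho(u)$. The average involves only points of $B(x,3r)$. Its derivatives of order $j\in\{1,2,3\}$ in $(u,\tau)$ are thus bounded by $C\theta(x,9r)|\tau|^{1-j}$. The formula $\nabla\rho=\nabla_uG/(1-\partial_\tau G)$ now gives (i). When we differentiate it once or twice, every term contains a derivative of $G$ of order at least two. Since $\theta\leq2$ and since $\rho$ is comparable to $h(x)$ on $B(x,h(x)/2)$, we get (ii).
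\end{proof}

\begin{proof}[Proof of Lemma~\ref{curv}]
{\it Step 1.} Let $\varphi$ be a convex function on $B(0,5r)\subset\R^{d-1}$, with subdifferential $\partial\varphi$. We claim that
\begin{equation}\label{cvx}
\operatorname{diam}\partial\varphi(B(0,r))\leq Cr^{2-d}\Delta\varphi(B(0,4r)),\qquad r^{2-d}\Delta\varphi(B(0,r))\leq C\operatorname{diam}\partial\varphi(B(0,2r)).
\end{equation}
Subtracting an affine function, we may assume that $\varphi\geq0=\varphi(0)$. The mean $\bar\varphi(s)$ of $\varphi$ over the sphere of radius $s$ is convex in $s$, with right derivative $\bar\varphi'(s)=c_ds^{2-d}\Delta\varphi(B(0,s))$. The second inequality follows, since $0\in\partial\varphi(0)$. For the first one, the subgradients on $B(0,r)$ are bounded by $r^{-1}\sup_{B(0,2r)}\varphi$. As $\varphi$ is nonnegative and subharmonic, this supremum is at most $C\bar\varphi(4r)\leq Cr\bar\varphi'(4r)$.

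\smallskip{\it Step 2.} There are finitely many charts in which $\pDd$ is the graph of a convex Lipschitz function $\varphi_j$ over $B(0,3\varrho)\subset\R^{d-1}$, such that the parts lying over $B(0,\varrho)$ cover $\pDd$. Let $m$ be the sum of the measures $\indiq_{B(0,2\varrho)}\Delta\varphi_j$, lifted to $\pDd$. In each chart, normals correspond to subgradients through a bi-Lipschitz map. Hence~\eqref{cvx} proves the lemma for $x\in\pDd$ and $r\leq r_1$, where $r_1$ depends only on $\Dd$.

In particular, $m\neq0$, since the normal is not constant. As $\theta(x,R)=2$, both inequalities also hold for $r\in[r_1,2R]$, with a larger $C$. For a general $x\in\cDd$, either $B(x,r)$ does not meet $\pDd$ and there is nothing to prove, or it is contained in a ball of radius $2r$ centered on $\pDd$.
\end{proof}

\end{document}
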